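\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{restate}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{radohorn}{Rado--Horn Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{One-Shot PIR: Lifting in a Single Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lifting Theorem of D'Oliveira and El Rouayheb turns a one-shot private information retrieval (PIR) scheme of codimension $r$ on $N$ servers into a scheme of rate $(N-r)N^{M-1}/(N^M-r^M)$ for $M$ messages. We give a short proof with no refinement stage and no recursion. The queries are indexed by the points of an $M$-dimensional grid, and the desired message only decides which coordinate gets permuted. Privacy then follows from the linear independence of one list of vectors, and the rate from counting the points outside a corner of the grid. The scheme is perfectly private, never fails to decode, and works over the field of the one-shot scheme for all parameters.
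\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} private information retrieval \cite{chor}, a user fetches one of $M$ messages without disclosing which one. Here the messages are spread over $N$ servers by an $(N,K)$-MDS code, and up to $T$ servers may pool the queries they receive. The rate of a scheme is the length of a message divided by the length of the download.\mbox{}\\

\noindent{\em Related work:} The best possible rate is known when $K=1$ \cite{sj1,sj2} and when $T=1$ \cite{bu}. In both cases it equals
\begin{equation}\label{eq:rho}
(1+\rho+\cdots+\rho^{M-1})^{-1}
\end{equation}
with $\rho=(K+T-1)/N$. For general $K$ and $T$, Zhang and Ge \cite{zg} reached \eqref{eq:rho} with a larger $\rho$. Freij-Hollanti et al.\ \cite{fghk} reached $1-(K+T-1)/N$ on generalized Reed--Solomon (GRS) storage and conjectured that \eqref{eq:rho} is the capacity. Higher rates are now known for some parameters \cite{sj3,stxz}.

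D'Oliveira and El Rouayheb \cite{de} obtained the conjectured rate from their Lifting Theorem. They first refine a one-shot scheme for two messages, and then add one message at a time, tracking the queries with recursively defined symbolic matrices. Holzbaur et al.\ \cite{hflh} showed that the lifted scheme needs a further condition in order to be private. This condition, full support-rank, asks that the nonzero queries to any one message seen by $T$ servers be linearly independent. Sun and Zhang \cite{sz} recently gave a detailed construction of this kind, which also tolerates unresponsive and Byzantine servers. It assumes GRS storage, a large field and $N\geq KT$.\footnote{For the range $N\geq KT$, \cite{sz} credits \cite{de}, \cite{hflh} and one further work from 2026 that we have not seen.}\mbox{}\\

\noindent{\em One-Shot Schemes:} In a one-shot scheme each server gets a single query. The first $r$ queries are pure noise, and their responses let the user remove the noise from the other $N-r$ responses. Lifting gains rate because a query that involves no message need not be sent.

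\begin{example}\label{ex:intro}
Let $N=M=2$ and $K=T=r=1$, with messages of four symbols, and suppose the first message is desired. Take a uniformly random basis $\bm a_1,\ldots,\bm a_4$ of the queries to the first message. Independently, take a uniformly random linearly independent pair $\bm b_1,\bm b_2$ of queries to the second. The user runs four rounds.
\begin{center}
\begin{tabular}{ccc}
Round & Server 1 & Server 2\\ \toprule
$(1,1)$ & none & $\bm a_1$\\
$(2,1)$ & $\bm a_2$ & none\\
$(1,2)$ & $\bm b_1$ & $\bm a_3+\bm b_1$\\
$(2,2)$ & $\bm a_4+\bm b_2$ & $\bm b_2$
\end{tabular}
\end{center}
Each round yields one desired symbol. Each server receives its queries in the order $\bm b$, $\bm a$, $\bm a+\bm b$, so its view is symmetric in the two messages. Two of the eight entries cost nothing, and the rate is $4/6$.
\end{example}

\noindent{\em Contributions:} We extend Example~\ref{ex:intro} directly to all parameters, which reproves the main theorem of \cite{de}.

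\begin{theorem}[The Lifting Theorem]\label{thm:main}
Every $(N,K,T,M)$-one-shot scheme of codimension $r$ can be turned into an $(N,K,T,M)$-PIR scheme, over the same field and for the same storage code, with rate
\[
R=\frac{(N-r)N^{M-1}}{N^M-r^M}>\frac{N-r}{N}.
\]
\end{theorem}

One formula, Equation~\eqref{eq:query}, gives all the queries. It replaces the refinement lemma, the symbolic matrices, the leftover queries and the binomial sums of \cite{de}, and the grouping of queries by subsets of messages in \cite{zg,sz}. We do not assume $N\geq KT$, a large field, or that the one-shot scheme survives cyclic shifts of the servers.

Several ingredients are borrowed. Indexing queries by vectors and shifting the desired coordinate comes from the non-colluding schemes of \cite{tsc,ztsl}. Masking each message with a random invertible matrix comes from \cite{sj2}. The star product description is from \cite{fghk}, and evenly spread information sets were used in \cite{klrg}. One generic choice that serves all of the user's private choices at once appears in \cite{sj3}. Passing from independence over a subfield to general position over an extension is familiar from rank-metric codes \cite{gab}. What we have not found elsewhere is the use of a public compressing matrix \emph{after} the private invertible one (Section~\ref{sec:precoding}). This lets us prove privacy and correctness separately.

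\section{Setting}

Let $\F$ be a finite field and write $[n]=\{1,\ldots,n\}$. The storage code $\cC\subseteq\F^N$ is generated by a $K\times N$ matrix $G$ with columns $\bm g_1,\ldots,\bm g_N$, any $K$ of which are linearly independent. A message of length $L$ is a matrix $W^m\in\F^{(L/K)\times K}$, and server $i$ holds
\[
\bm D_i=(W^1\bm g_i,\ldots,W^M\bm g_i).
\]
A query $\bm q$ to server $i$ consists of $M$ blocks of length $L/K$, one for each message, and its response is $\langle\bm D_i,\bm q\rangle$.

\begin{definition}
An \emph{$(N,K,T,M)$-PIR scheme} specifies $L$ and, for each desired index $\theta\in[M]$, a random list of queries for each server. The lists have fixed lengths, are independent of the messages, and satisfy the following.
\begin{enumerate}
\item Correctness: the queries and responses always determine $W^\theta$.
\item $T$-Privacy: the joint distribution of the lists sent to any $T$ servers does not depend on $\theta$.
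\end{enumerate}
The \emph{rate} is $L$ divided by the total number of queries.
\end{definition}

We assume $1\leq T\leq N$ and $M\geq2$. For $M=1$, reading $K$ servers gives the claimed rate $1$.

\begin{remark}\label{rem:field}
We may build our scheme over any finite extension $\E$ of $\F$. Let $k=[\E:\F]$ and use a basis of $\E$ to regard $k$ rows of a message as one row over $\E$. Since $G$ has entries in $\F$, server $i$ still holds the vectors $W^m\bm g_i$. The $k$ coordinates of a response over $\E$ are $\F$-linear in the stored data, so each query over $\E$ translates, by a fixed rule, into $k$ queries over $\F$. Correctness, privacy and rate are unchanged.
\end{remark}

\section{One-Shot Schemes}

In this section we recall the definition from \cite{de} and extract the two codes that the proof uses.

\subsection{Definition and Associated Codes}

\begin{definition}[One-Shot Schemes]\label{def:oneshot}
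Let $1\leq r<N$. To retrieve from $W^1$, a \emph{one-shot scheme of codimension $r$} sends one random query $\bm q_i+\bm a_i$ to each server $i$. Here $\bm a_i$ is supported on the first block and is zero for $i\leq r$. The requirements are:
\begin{enumerate}
\item Any $T$ of the queries are independent and uniform.
\item The $\langle\bm D_i,\bm a_i\rangle$, $i>r$, are linearly independent functions of the messages.
\item There are constants $\alpha^i_j\in\F$ such that the noise responses $z_i=\langle\bm D_i,\bm q_i\rangle$ always obey the \emph{decoding equations}
\begin{equation}\label{eq:dec}
z_i=\alpha^i_1z_1+\cdots+\alpha^i_rz_r,\qquad i>r.
\end{equation}
\end{enumerate}
\end{definition}

Let $\cZ\subseteq\F^N$ be the $r$-dimensional code defined by \eqref{eq:dec}, and let $\star$ denote the coordinatewise product.

\begin{lemma}\label{lem:codes}
There is a linear code $\cH\subseteq\F^N$ such that
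\begin{enumerate}
\item[(a)] $\cH$ projects onto $\F^J$ for every $J\subseteq[N]$ with $|J|\leq T$;
\item[(b)] $\beta\star c\in\cZ$ for all $\beta\in\cH$ and $c\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_i$ be the first entry of the second block of $\bm q_i$, and let $\cH$ be the span of the possible values of $(\beta_1,\ldots,\beta_N)$. The $\bm a_i$ vanish on the second block, so Property 1 gives (a). For (b), apply Property 3 when the first row of $W^2$ encodes to $c$ and all other data is zero.
\end{proof}

\subsection{Balanced Codes}

An \emph{information set} of an $r$-dimensional code is a set of $r$ coordinates of which every other coordinate is a fixed linear combination.

\begin{definition}
A code of length $N$ and dimension $r$ is \emph{balanced} if it has information sets $I_1,\ldots,I_N$, not necessarily distinct, such that every coordinate lies in exactly $r$ of them.
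\end{definition}

If $\cZ$ is MDS, as it is for secret sharing and for \cite{fghk}, the $N$ cyclic intervals of length $r$ show that it is balanced. These are the shifts used in \cite{de}. Definition~\ref{def:oneshot} also allows unbalanced codes, and for those we drop some servers. This is the only step that uses an outside result.

\begin{radohorn}[see \cite{edmonds}]
A finite family of vectors over a field can be partitioned into $u$ linearly independent subfamilies if every subfamily has size at most $u$ times its rank.
\end{radohorn}

\begin{lemma}\label{lem:balance}
There is a set $S$ of $N'>K$ servers such that the restriction of $\cZ$ to $S$ is balanced, and its dimension $r'$ satisfies $0<r'/N'\leq r/N$.
\end{lemma}

\begin{proof}
Let $f_i$ be the $i$-th coordinate function on $\cZ$, and let $\rk(A)$ be the rank of $(f_i)_{i\in A}$. If $|A|\leq K$ and $i\in A$, choose $\beta\in\cH$ with $\beta_i\neq0$ and $c\in\cC$ whose only nonzero coordinate in $A$ is $c_i$. Then $\beta\star c\in\cZ$ is also nonzero at $i$ and zero on the rest of $A$. Hence $\rk(A)=|A|$ whenever $|A|\leq K$.

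Choose a nonempty $S$ minimizing $\rk(S)/|S|$, and put $N'=|S|$ and $r'=\rk(S)\geq1$. The minimum is at most $r/N<1$, so $N'>K$. Take $r'$ copies of each $f_i$, $i\in S$. A subfamily whose set of indices is $A$ has at most $r'|A|\leq N'\rk(A)$ members. So the family splits into $N'$ independent subfamilies. Each has at most $r'$ members and together they have $N'r'$, so each is a basis of the span of $(f_i)_{i\in S}$. Their index sets are the required information sets.
\end{proof}

\section{The Precoding Lemma}\label{sec:precoding}

Suppose each server returns $n$ symbols of the desired message and none is wasted. Then the message has $\ell=Nn/K$ rows, and $T$ servers see $Tn$ vectors of length $\ell$. These cannot be linearly independent if $N<KT$. We therefore draw independent vectors in the larger space $\F^{Nn}$ and shorten them with a public matrix. The next lemma shows that one matrix permits decoding for every draw.

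\begin{lemma}[The Precoding Lemma]\label{lem:precoding}
Let $n$ be a positive multiple of $K$ and let $\ell=Nn/K$. There are a finite extension $\E$ of $\F$ and a matrix $\Phi\in\E^{\ell\times Nn}$ with the following property. For every basis $(\bm v_{i,t})_{i\in[N],\,t\in[n]}$ of $\F^{Nn}$, the values
\[
\langle W\bm g_i,\Phi\bm v_{i,t}\rangle,\qquad i\in[N],\ t\in[n],
\]
determine the matrix $W\in\E^{\ell\times K}$.
\end{lemma}

\begin{proof}
Fix a basis. The values form a square linear system in the $K\ell=Nn$ entries of $W$, whose determinant is a polynomial over $\F$ in the entries of $\Phi$. We show that this polynomial is nonzero.

The images $\Phi\bm v_{i,t}$ of a basis can be prescribed freely. List the pairs $(i,t)$ server by server, and assign to them the unit vectors $\bm e_1,\ldots,\bm e_\ell,\bm e_1,\ldots,\bm e_\ell,\ldots$ in turn. As $n\leq\ell$, each unit vector goes to $K$ different servers. By the MDS property every row of $W$ is determined, so the determinant is nonzero for this $\Phi$.

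There are finitely many bases of $\F^{Nn}$. The product of their determinants is a nonzero polynomial, so it is nonzero at some point $\Phi$ over a large enough finite extension $\E$.
\end{proof}

\section{The Lifting Theorem}

We first show the query pattern on a small case, then define the scheme and prove the theorem.

\subsection{An Example}

Take $N=4$, $r=3$, $M=3$ and $\theta=1$, and suppose any three noise responses determine the fourth. There is one round for each $x\in[4]^3$. In round $x$, all servers get noise on those messages $m\in\{2,3\}$ with $x_m=4$. Server $x_1$ alone also gets a query to the first message, and the other three responses cancel its noise.

Server $i$ receives this query in position $(\pi_i(x_1),x_2,x_3)$ of its list, where $\pi_i$ exchanges $i$ and $4$. At every server, position $y$ then involves exactly the messages $m$ with $y_m=4$, a rule that makes no reference to $\theta$. Of the $64$ positions, $27$ are empty and $16$ involve the desired message, which gives the rate $16/37$.

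\subsection{The Lifted Scheme}

\begin{construction}
Suppose $\cZ$ is balanced, with information sets $I_1,\ldots,I_N$. The following objects are public.
\begin{itemize}
\item The grid $X=[K]\times[N]^M$, with points $x=(x_0,x_1,\ldots,x_M)$. The coordinate $x_0$ only serves divisibility. For $m\in[M]$, the set $X_m=\{x\in X:x_m>r\}$ has $n=K(N-r)N^{M-1}$ points.
\item The field $\E$ and matrix $\Phi$ of Lemma~\ref{lem:precoding} for this $n$. Messages have $Nn$ symbols of $\E$, as Remark~\ref{rem:field} allows.
\item An $N\times N$ matrix $H$ whose rows span $\cH$. By Lemma~\ref{lem:codes}(a), any $T$ of its columns $\bm h_1,\ldots,\bm h_N$ are linearly independent.
\item For each server $i$, a permutation $\pi_i$ of $[N]$ such that $\pi_i(s)\leq r$ if and only if $i\in I_s$. It exists because $i$ lies in exactly $r$ of the $I_s$.
\end{itemize}

The user privately draws independent, uniformly random invertible matrices $P^1,\ldots,P^M\in\F^{Nn\times Nn}$. Each $P^m$ is cut into $n$ groups of $N$ columns, denoted $P^m_x$ for $x\in X_m$.

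To retrieve $W^\theta$, the user forms one query for each server $i$ in each \emph{round} $x\in X$. Its \emph{position} $y\in X$ is obtained from $x$ by replacing $x_\theta$ with $\pi_i(x_\theta)$. Its $m$-th block is zero if $y_m\leq r$, and otherwise is $\Phi\bm v^m_{i,y}$, where
\begin{equation}\label{eq:query}
\bm v^m_{i,y}=
\begin{cases}
P^m_x\,\bm h_i & \text{if } m\neq\theta,\\
P^\theta_y\,\bm e_i & \text{if } m=\theta.
\end{cases}
\end{equation}
Here $\bm e_i$ is the $i$-th unit vector of $\F^N$. For each server, $x\mapsto y$ is a bijection of $X$ that preserves $X_m$ for $m\neq\theta$, so \eqref{eq:query} is well defined.

Each server receives its queries in lexicographic order of position. The positions with $y_1,\ldots,y_M\leq r$ carry the zero query and are omitted.
\end{construction}

\begin{restate}[The Lifting Theorem]
Every $(N,K,T,M)$-one-shot scheme of codimension $r$ can be turned into an $(N,K,T,M)$-PIR scheme, over the same field and for the same storage code, with rate
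\[
R=\frac{(N-r)N^{M-1}}{N^M-r^M}>\frac{N-r}{N}.
\]
\end{restate}

\begin{proof}
Suppose first that $\cZ$ is balanced, and use the construction.

\emph{Privacy.} Fix a set $J$ of at most $T$ servers and a message $m$. The list $(\bm v^m_{i,y})_{i\in J,\,y\in X_m}$ is the image under $P^m$ of a fixed list of vectors, each supported on one group of $N$ coordinates. The vectors in any one group are $(\bm h_i)_{i\in J}$ if $m\neq\theta$, and $(\bm e_i)_{i\in J}$ if $m=\theta$. In both cases the fixed list is linearly independent. Invertible matrices act transitively on linearly independent lists of a given length. Hence $(\bm v^m_{i,y})_{i\in J,\,y\in X_m}$ is uniform over all such lists, whatever $\theta$ is. The lists for different $m$ are independent, and the queries sent to $J$ are computed from them by a rule that does not involve $\theta$.

\emph{Correctness.} Fix a round $x$. The undesired messages contribute to the response of server $i$ the noise
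\[
z_i=\sum_{m\neq\theta,\ x_m>r}\langle W^m\bm g_i,\Phi P^m_x\bm h_i\rangle=\bm h_i^\top A\,\bm g_i,
\]
where $A=\sum_{m\neq\theta,\ x_m>r}(\Phi P^m_x)^\top W^m$ does not depend on $i$. So $(z_1,\ldots,z_N)$ is an $\E$-linear combination of star products of a row of $H$ with a row of $G$. By Lemma~\ref{lem:codes}(b), it lies in the $\E$-span of $\cZ$.

If $i\in I_{x_\theta}$, then $\pi_i(x_\theta)\leq r$, so the desired block is zero and the response is $z_i$ itself. (An omitted query has response $0$.) Since $I_{x_\theta}$ is an information set, the user can compute every $z_i$ and subtract it. Doing so in all rounds gives
\[
\langle W^\theta\bm g_i,\Phi P^\theta_y\bm e_i\rangle,\qquad i\in[N],\ y\in X_\theta.
\]
The vectors $P^\theta_y\bm e_i$ are the columns of $P^\theta$, so they form a basis of $\F^{Nn}$. By Lemma~\ref{lem:precoding}, these values determine $W^\theta$.

\emph{Rate.} Each server answers $K(N^M-r^M)$ queries, and the message has $Nn$ symbols. The rate is therefore $n/(K(N^M-r^M))=R$. It exceeds $(N-r)/N$ because $r\geq1$.

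If $\cZ$ is not balanced, use only the servers in the set $S$ of Lemma~\ref{lem:balance}. After restriction to $S$, the code $\cC$ is still MDS of dimension $K$, and (a) and (b) of Lemma~\ref{lem:codes} still hold. The argument above thus gives the rate \eqref{eq:rho} with $\rho=r'/N'$. This is at least $R$, which is \eqref{eq:rho} with $\rho=r/N$. To obtain exactly $R$, write $R=a/b$ with integers $a,b$, run $a$ independent copies on messages $a$ times as long, and pad with zero queries.
\end{proof}

\begin{remark}
In the balanced case, each server gets $Kr^{M-j}(N-r)^j$ queries involving exactly a given set of $j\geq1$ messages. These are the proportions of the refined and lifted scheme of \cite{de}, and $M=2$ gives the rate $N/(N+r)$ of its Refinement Lemma. Our queries are sampled differently, and our messages are longer than the $N^{M-1}$ symbols counted there: they have $K(N-r)N^M[\E:\F]$ symbols of $\F$. The theorem makes no claim about message length, and we have not tried to reduce it. For $K=1$ one can take $\E=\F$ and let $\Phi$ be the identity.
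\end{remark}

\section{Lifting Known Schemes}

The two main applications in \cite{de} follow at once.

\begin{theorem}
For GRS storage with $K+T\leq N$, there is an $(N,K,T,M)$-PIR scheme with rate
\[
\frac{(N-K-T+1)N^{M-1}}{N^M-(K+T-1)^M}.
\]
\end{theorem}

\begin{proof}
Lift the scheme of \cite{fghk}. There $\cH$ is the Reed--Solomon code of dimension $T$ on the evaluation points of $\cC$. Multiplying polynomials shows that Lemma~\ref{lem:codes}(b) holds with $\cZ$ a GRS code of dimension $r=K+T-1$.
\end{proof}

For replicated data, a $T$-threshold linear secret sharing scheme gives a one-shot scheme in which $\cH=\cZ$ is an MDS code of dimension $r=T$. Lifting it gives the rate $(N-T)N^{M-1}/(N^M-T^M)$, which is the capacity \cite{sj2}.

\end{document}
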